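\documentclass[nonatbib]{elsarticle}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newdefinition{remark}{Remark}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\newcommand*\glue{\mathbin{\triangleright}}
\newcommand*\evord{\dashrightarrow}
\newcommand*\id{\mathsf{id}}
\newcommand*\st{\mathsf{s}}
\newcommand*\sem[1]{\llbracket #1\rrbracket}
\newcommand*\isem[1]{\llbracket #1\rrbracket_{\mathrm{int}}}
\newcommand*\mc[1]{\mathcal{#1}}
\newcommand*\opn{\mathrm{open}}
\newcommand*\cls{\mathrm{close}}

\begin{document}

\begin{frontmatter}

\title{Higher-Dimensional Kleene Algebra:\\ Completeness for Pomsets with Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

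\begin{abstract}
  We introduce higher-dimensional Kleene algebras, which are typed Kleene algebras with a lax tensor. We show that their axioms are complete for the subsumption-closed rational languages of pomsets with interfaces under gluing and parallel composition. This holds with or without an event order, and it is not restricted to interval orders. The completeness theorem for concurrent Kleene algebra is the special case of empty interfaces. One further law, which expresses the interval property, and Salomaa's fixpoint rule yield a complete axiomatisation for the languages of higher-dimensional automata. We also show that all these theories are decidable and \textsc{ExpSpace}-complete. Our main tool is a substitute for Levi's lemma, which fails in the presence of interfaces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Kleene algebra is useful for reasoning about programs because it is complete: every valid inclusion between regular expressions follows from its axioms \cite{Kozen94}. Concurrent Kleene algebra \cite{HMSW11} adds a parallel composition and a lax interchange law. Kapp\'e, Brunet, Silva and Zanasi \cite{KBSZ18}, and Laurence and Struth \cite{LS17}, have shown that, without parallel iteration, it is complete for subsumption-closed languages of series-parallel pomsets. Yet many simple concurrent systems have behaviours that are not series-parallel.

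Fahrenberg, Johansen, Struth and Ziemia\'nski \cite{FJSZ22} have therefore equipped posets with interfaces, through which events may continue from one component into the next. These structures form a $2$-category under gluing composition, with parallel composition as a lax tensor. Their article closes by proposing the development of a higher-dimensional Kleene algebra for two classes of languages: those obtained by lifting this $2$-category to powersets, and those of higher-dimensional automata. A Kleene theorem for these automata has since been proved \cite{FJSZ24}, and inclusion of their languages is decidable \cite{ABFZ23}. To our knowledge, no complete axiomatisation has been given for either class.

Here we supply one for each. Our axioms are those of typed Kleene algebra with a lax tensor, together with laws which say that starting, terminating or merely continuing an event interacts strictly with parallel composition. We show that they derive every valid inclusion between rational expressions over pomsets with interfaces (Theorem~\ref{th:complete}). The expressions may be generated by singletons and symmetries, or they may contain arbitrary pomsets with interfaces as constants. For higher-dimensional automata we add a law that excludes the poset $\mathsf{2{+}2}$ and a unique fixpoint rule (Theorem~\ref{th:hda}), and we show that this rule cannot be dropped. In all these settings, inclusion is \textsc{ExpSpace}-complete (Theorem~\ref{th:expspace}). This extends the result of Brunet, Pous and Struth \cite{BPS17} for series-parallel expressions.

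The completeness proofs in \cite{KBSZ18,LS17} compute an expression for the subsumption closure of a language and then appeal to completeness of bi-Kleene algebra. With interfaces there is no such theorem to appeal to. Moreover, these proofs exploit that two serial decompositions of a pomset have a common refinement. This is Levi's lemma, and it is false for gluing decompositions \cite[Sect.~8]{FJSZ22}.

We argue directly instead. We show that two gluing decompositions do have a common refinement once some events have been stretched in time, and that the stretching can be undone inside the algebra. It follows that a finite matrix of terms accounts, provably, for all gluing decompositions in a rational language. A finite set of terms does the same for parallel decompositions. Completeness then follows by induction on the left-hand side of an inequality. Of the theory of Kleene algebra, this argument uses only matrix calculus, so it also gives a new proof for concurrent Kleene algebra.

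\section{Pomsets with Interfaces}
\label{se:ipomsets}

We fix a non-empty finite alphabet $\Sigma$ and a set $\Gamma\subseteq\Sigma$ of labels that may occur in interfaces. The main case is $\Gamma=\Sigma$, while $\Gamma=\emptyset$ yields ordinary pomsets. A \emph{type} is a word over $\Gamma$. We write $[n]=\{1,\dotsc,n\}$, and $[U]$ for the labelled set of positions of a type $U$.

\begin{definition}
  A \emph{plain ipomset} $P:U\to V$ is a finite set of $\Sigma$-labelled \emph{events} with a strict partial order $<$ and label-preserving injections $s:[U]\to P$ and $t:[V]\to P$. Their images $S_P$ and $T_P$, the \emph{sources} and \emph{targets}, consist of minimal and of maximal events, respectively.

  An \emph{ordered ipomset} also has an acyclic relation $\evord$, its \emph{event order}. Any distinct events satisfy exactly one of $x<y$, $y<x$, $x\evord y$ and $y\evord x$, and $s$ and $t$ list their images in event order.
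\end{definition}

Plain ipomsets are labelled versions of the iposets of \cite{FJSZ22}; we regard their event order as empty. Ordered ipomsets are used for higher-dimensional automata \cite{FJSZ21,FJSZ24}, and we follow the formulation in \cite{BDFZ26}. We work up to isomorphism and treat the plain and the ordered case together. A \emph{numbering} of an antichain is any enumeration in the plain case, and the enumeration in event order in the ordered case.

The \emph{gluing} $P\glue Q:U\to W$ of $P:U\to V$ and $Q:V\to W$ is their disjoint union with $t_P(i)$ and $s_Q(i)$ identified, and with $x<y$ added for all $x\in P\setminus T_P$ and $y\in Q\setminus S_Q$. The \emph{parallel composition} $P\otimes Q$ is the disjoint union with concatenated interfaces. In the ordered case, $x\evord y$ is added for all $x\in P$ and $y\in Q$. Both operations are associative, and the operands are induced substructures of the result.

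We write $P\preceq Q$ if there is a \emph{subsumption} $f:P\to Q$. This is a bijection that preserves labels, $s$, $t$ and $\evord$, and for which $f(x)<f(y)$ implies $x<y$. Both compositions are monotone for $\preceq$.

An ipomset $P$ \emph{starts} the events outside $S_P$ and \emph{terminates} those outside $T_P$. It is a \emph{starter} if it terminates no event, a \emph{terminator} if it starts none, and a \emph{symmetry} if it is both. All of these are \emph{discrete}, that is, $<$ is empty. Symmetries are invertible, and in the ordered case they are just the identities $\id_U$. The \emph{singletons} are $a$ for $a\in\Sigma$ and $a{\bullet}$, ${\bullet}a$, $\id_a$ for $a\in\Gamma$, where bullets mark interfaces.

\begin{lemma}
  \label{le:interchange}
  If $P\glue Q$ and $P'\glue Q'$ are defined, then
  \begin{equation*}
    (P\otimes P')\glue(Q\otimes Q')\preceq(P\glue Q)\otimes(P'\glue Q').
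  \end{equation*}
  Equality holds if $P$ is a starter or $Q'$ a terminator, and also $P'$ is a starter or $Q$ a terminator.
\end{lemma}

\begin{proof}
  The left side differs from the right only in that events terminated by $P$ precede those started by $Q'$, and events terminated by $P'$ precede those started by $Q$. \qed
\end{proof}

\section{Higher-Dimensional Kleene Algebra}
\label{se:algebra}

We now introduce terms, their languages and the axioms. Throughout, $\mc C$ is either the class of discrete ipomsets or the class of all ipomsets.

\emph{Terms} are the well-typed expressions built from the \emph{constants} in $\mc C$ and a zero of each type $U\to V$ by $e+f$, $ef$, $e\otimes f$ and, for $e:U\to U$, by $e^*$. We write $1_U$, or just $1$, for the constant $\id_U$. A term $e$ denotes a set $L(e)$ of ipomsets. We put $L(P)=\{P\}$ and $L(0)=\emptyset$, read sums as unions, and lift gluing and parallel composition to sets. The set $L(e^*)$ consists of all gluings of finitely many members of $L(e)$, including the empty gluing $\id_U$. The \emph{rational language} of $e$ is
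\begin{equation*}
  \sem e=\{P\mid P\preceq R\text{ for some }R\in L(e)\}.
\end{equation*}

\begin{example}
  The term
  \begin{equation*}
    (a{\bullet})\,\big((1_a\otimes b{\bullet})({\bullet}a\otimes 1_b)(a{\bullet}\otimes 1_b)(1_a\otimes{\bullet}b)\big)^*\,({\bullet}a)
  \end{equation*}
  describes alternating $a$- and $b$-events, each of which overlaps with the next. From the second iteration on, these pomsets are not series-parallel.
\end{example}

\begin{definition}
  A \emph{higher-dimensional Kleene algebra} over $\mc C$ is a model of the following axioms, where $x\le y$ stands for $x+y=y$.
  \begin{description}
  \item[(K)] The product and the $1_U$ form a category. Each homset is a semilattice under $+$ with unit $0$, and the product distributes over finite sums. Moreover, $1+xx^*\le x^*$ and $1+x^*x\le x^*$, and
    \begin{equation*}
      xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y.
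    \end{equation*}
  \item[(T)] The operation $\otimes$ is associative, has unit $1_\varepsilon$ and distributes over finite sums.
  \item[(L)] $(x\otimes x')(y\otimes y')\le xy\otimes x'y'$.
  \item[(S)] Equality holds in (L) if $x$ is a starter or $y'$ a terminator, and also $x'$ is a starter or $y$ a terminator. Starters and terminators are constants here.
  \item[(W)] $x^*\otimes 1_U=(x\otimes 1_U)^*$ and $1_U\otimes x^*=(1_U\otimes x)^*$.
  \item[(X)] In the plain case, $(x\otimes y)\gamma=\gamma'(y\otimes x)$, where $\gamma$ and $\gamma'$ are the symmetries that exchange the two blocks of the respective interfaces.
  \item[(C)] Every true statement $P\glue Q=R$, $P\otimes Q=R$ or $P\preceq Q$ about members of $\mc C$ holds for the corresponding constants.
  \end{description}
\end{definition}

Finite sums include the empty one. Axiom (K) defines typed Kleene algebras \cite{Kozen98}, and (S) generalises the singleton interchange of \cite[Sect.~8]{FJSZ22}. The axioms are invariant under opposition, which reverses products and exchanges starters with terminators.

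We write $\vdash e\le f$ for derivability. \emph{Up to Section~\ref{se:complete}, all equations and inequalities between terms assert derivability}, even where $\vdash$ is omitted.

\begin{remark}
  For discrete ordered constants, (C) amounts to $1_U\otimes 1_V=1_{UV}$ and $(a{\bullet})({\bullet}a)=a$. Indeed, each such constant is a parallel composition of singletons in a unique way. If a gluing is discrete, then its first factor is a starter or its second a terminator, so (S) computes it componentwise.
\end{remark}

\begin{proposition}[Soundness]
  If $\vdash e\le f$, then $\sem e\subseteq\sem f$.
\end{proposition}

\begin{proof}
  Equip the down-closed sets of ipomsets with the lifted operations followed by down-closure. As both compositions are monotone, $e$ evaluates to $\sem e$, and both products are associative and preserve arbitrary unions. This yields (K) and (T). Lemma~\ref{le:interchange} yields (L), (S) and (W), while (X) and (C) are immediate. \qed
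\end{proof}

We use matrices of terms indexed by finite sets of \emph{states}. Each state has a type, and an entry $M_{pq}$ leads from the type of $p$ to that of $q$. With the usual block formula for the star, matrices again satisfy (K) \cite{Kozen94,Kozen98}. In particular,
\begin{equation}
  \label{eq:sim}
  MX\le XN\Rightarrow M^*X\le XN^*,\qquad XN\le MX\Rightarrow XN^*\le M^*X.
\end{equation}
We write $M^*_{pq}$ for the entries of $M^*$. By soundness, $\sem{M^*_{pq}}$ contains every gluing $P_1\glue\dotsm\glue P_n$ with $P_i\in\sem{M_{q_{i-1}q_i}}$, $q_0=p$ and $q_n=q$. The map $x\mapsto x\otimes 1_W$ preserves all operations in (K), by (T), (S), (W) and (C). Applying it entrywise therefore gives
\begin{equation}
  \label{eq:whisker}
  M^*\otimes 1_W=(M\otimes 1_W)^*,
\end{equation}
and likewise with $1_W$ on the left.

\begin{lemma}
  \label{le:const}
  If $P\in\mc C$ and $P\in\sem g$, then $\vdash P\le g$.
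\end{lemma}

\begin{proof}
  Let $P\preceq R\in L(g)$. If $P$ is discrete, then so is $R$. Hence $R\in\mc C$, and $P\le R$ by (C). Every factor of $R$ under either composition is in $\mc C$ as well. Thus $R\le g$ follows from (C) by induction on $g$. \qed
\end{proof}

If $\mc C$ is the class of discrete ipomsets, we call the singletons and symmetries \emph{basic}. Otherwise all constants are basic. By (C), every term can be rewritten so that it has only basic constants, and this does not change $L$.

\section{Schedules}
\label{se:schedules}

In this section we prove our substitute for Levi's lemma. The \emph{endpoints} of an ipomset $R$ are the \emph{starts} $x^+$ for $x\notin S_R$ and the \emph{terminations} $x^-$ for $x\notin T_R$. We describe a gluing decomposition by the factors in which the endpoints occur.

\begin{definition}
  A \emph{schedule} of $R$ of length $n\ge1$ is a map $\theta$ from the endpoints of $R$ to $[n]$ such that
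  \begin{enumerate}
  \item $\theta(x^+)\le\theta(x^-)$ if both endpoints exist, with equality if the label of $x$ is not in $\Gamma$;
  \item $\theta(x^-)\le\theta(y^+)$ if $x<y$.
  \end{enumerate}
\end{definition}

By convention, $\theta(x^+)=0$ for sources and $\theta(x^-)=n+1$ for targets. The \emph{boundaries} of $\theta$ are the antichains
\begin{equation*}
  C_i=\{x\mid\theta(x^+)\le i<\theta(x^-)\},\qquad 0\le i\le n.
\end{equation*}
The outer ones, $C_0=S_R$ and $C_n=T_R$, are numbered as in $R$. Given numberings of the inner ones, and $k\le l$, let $R^\theta_{[k,l]}$ be the substructure of $R$ induced on $\{x\mid\theta(x^+)\le l,\ k\le\theta(x^-)\}$, with interfaces $C_{k-1}$ and $C_l$. The \emph{slices} of $\theta$ are the ipomsets $R^\theta_i=R^\theta_{[i,i]}$. The boundary $C_i$ is \emph{exact} if $\theta(x^-)\le i<\theta(y^+)$ implies $x<y$.

\begin{lemma}
  \label{le:slices}
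  \begin{enumerate}[label=(\alph*)]
  \item If $P_1\glue\dotsm\glue P_n\preceq R$, then $R$ has a schedule $\theta$ with $P_i\preceq R^\theta_i$ for all $i$, for suitable numberings. If $R$ equals this gluing, then $\theta$ can be chosen with $P_i=R^\theta_i$ and with all boundaries exact.
  \item For every schedule, $R^\theta_k\glue\dotsm\glue R^\theta_l\preceq R^\theta_{[k,l]}$. Equality holds if $C_k,\dotsc,C_{l-1}$ are exact.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Send each endpoint to the index of the factor in which it occurs. This is a schedule of the gluing with slices $P_i$ and exact boundaries. It remains a schedule when precedences are removed.

  (b) Two events that share a slice are related in the same way on both sides. Any other two can be named so that $k\le\theta(x^-)<\theta(y^+)\le l$. Then $x<y$ on the left and $y\not<x$ on the right. Exactness gives $x<y$ on the right, too. \qed
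\end{proof}

A schedule $\theta$ lies \emph{inside} a schedule $\theta'$ of the same ipomset and length if $\theta'(x^+)\le\theta(x^+)$ and $\theta(x^-)\le\theta'(x^-)$ for all $x$. Intuitively, $\theta'$ stretches the events.

\begin{lemma}
  \label{le:staircase}
  Let $R=R_1\glue\dotsm\glue R_m$ with $m\ge1$, and let $\theta$ be a schedule of $R$ of length $n$. Then $\theta$ lies inside a schedule $\theta'$ for which there are numbers $1=i_0\le\dotsb\le i_m=n$ and ipomsets $X_{ij}$, for $j\in[m]$ and $i_{j-1}\le i\le i_j$, such that
  \begin{enumerate}[label=(\alph*)]
  \item for each $j$, the $X_{ij}$ are, in order of $i$, the slices of a schedule of $R_j$;
  \item for each $i$, the gluing of the $X_{ij}$ in order of $j$ is $R^{\theta'}_i$.
  \end{enumerate}
  The inner boundaries of the schedules in (a) are those of $\theta'$, and they may carry any numberings.
\end{lemma}

\begin{proof}
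  Let $\kappa$ be the schedule with slices $R_j$ and exact boundaries from Lemma~\ref{le:slices}(a). For $0<j<m$ put
  \begin{equation*}
    i_j=\max\big(\{1\}\cup\{\theta(x^-)\mid\kappa(x^-)\le j\}\big).
  \end{equation*}
  For an endpoint $z$ with $\kappa(z)=j$ define
  \begin{equation*}
    \theta'(z)=\max\big(i_{j-1},\min(\theta(z),i_j)\big).
  \end{equation*}
  This is a monotone function of the pair $(\theta(z),\kappa(z))$, so $\theta'$ is a schedule.

  If $z$ is a termination, then $\theta(z)\le i_j$ and hence $\theta'(z)\ge\theta(z)$. If $z=y^+$, then $\kappa(x^-)<j$ implies $x<y$ by exactness, and therefore $\theta(x^-)\le\theta(z)$. Thus $\theta(z)\ge i_{j-1}$ and $\theta'(z)\le\theta(z)$. So $\theta$ lies inside $\theta'$.

  The pairs $(i,j)$ with $i_{j-1}\le i\le i_j$ form a monotone lattice path from $(1,1)$ to $(n,m)$, on which $(i,j)$ has position $i+j-1$. All pairs $(\theta'(z),\kappa(z))$ lie on it. Let $X_{ij}$ be slice $i+j-1$ of the schedule $\pi=\theta'+\kappa-1$. Merging the steps of $\pi$ with equal $j$ yields $\kappa$, which proves (a). Merging those with equal $i$ yields $\theta'$. The boundaries between steps with equal $i$ are boundaries of $\kappa$ and hence exact. So (b) follows from Lemma~\ref{le:slices}(b). \qed
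\end{proof}

\section{Gluing Decompositions}
\label{se:gluing}

Next we show that finitely many terms account for all gluing decompositions in a rational language. The following notion is modelled on Conway's factor matrices \cite{Conway71}.

\begin{definition}
  A \emph{system} for a term $g:U\to V$ consists of a square matrix $F$ of terms and sets $I$ and $O$ of states of types $U$ and $V$, such that
  \begin{equation*}
    \vdash 1\le F,\qquad\vdash FF\le F,\qquad\vdash F_{pq}\le g\quad\text{for }p\in I,\ q\in O.
  \end{equation*}
  It \emph{accepts} a sequence $P_1,\dotsc,P_n$ if there are states $q_0,\dotsc,q_n$ with $q_0\in I$, $q_n\in O$ and $P_i\in\sem{F_{q_{i-1}q_i}}$ for all $i$. It accepts a schedule if it accepts its slices for some numbering of the inner boundaries.
\end{definition}

The first two conditions say that $F^*=F$.

To use Lemma~\ref{le:staircase} we must undo the stretching of events. For $A\subseteq[U]$, let $U-A$ be the word $U$ without the positions in $A$. Let $\st_A:U-A\to U$ be the starter that starts the positions in $A$ and keeps the others in order.

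Now let $R:U\to V$, $A\subseteq[U]$ and $B\subseteq[V]$. The ipomset $R_{AB}:U-A\to V-B$ is obtained from $R$ by dropping the positions in $A$ from the source interface and deleting the events in $t(B)$. It is defined if $t(B)\cap S_R\subseteq s(A)$. In that case
\begin{equation}
  \label{eq:delay}
  R_{AB}\glue\st_B\preceq\st_A\glue R.
\end{equation}
Indeed, both sides have the events of $R$ and the same interfaces, and the right side has the orders of $R$. If $x<y$ in $R$, then $x$ is not a target, so it is terminated by $R_{AB}$ and $x<y$ on the left. The event order on the left is a restriction of that of $R$.

\begin{lemma}
  \label{le:delete}
  For every term $g:U\to V$ there are terms $\partial_{AB}g:U-A\to V-B$ such that $\vdash(\partial_{AB}g)\,\st_B\le\st_A\,g$, and $R_{AB}\in\sem{\partial_{AB}g}$ whenever $R\in\sem g$ and $R_{AB}$ is defined.
\end{lemma}

\begin{proof}
  As $R\mapsto R_{AB}$ is monotone, it suffices to consider $R\in L(g)$. We regard $\partial g$ as a matrix and $\st$ as a column vector, so that the first claim reads $(\partial g)\st\le\st g$. We assume that all constants are basic and proceed by induction on $g$.

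  For a constant $R$, let $\partial_{AB}R$ be $R_{AB}$ if this is defined and $0$ otherwise. If $\mc C$ contains all ipomsets, the inequality follows from \eqref{eq:delay} and (C). If $R$ is a singleton or a symmetry, then $R$ is a starter or $B=\emptyset$. The two sides of \eqref{eq:delay} are then discrete, and (C) applies again.

  Let $\partial0=0$, $\partial(g+h)=\partial g+\partial h$ and $\partial(gh)=(\partial g)(\partial h)$. The inequalities are clear. If $(R\glue R')_{AC}$ is defined, then it equals $R_{AB}\glue R'_{BC}$ for $B=s_{R'}^{-1}(t_{R'}(C))$. This gives the second claim for products.

  Let $\partial(g^*)=(\partial1)(\partial g)^*$. The inequality follows from \eqref{eq:sim}. The second claim follows by applying the argument for products repeatedly to $\id\glue R_1\glue\dotsm\glue R_m$.

  For $g\otimes h$, split $A$ into $A_1,A_2$ and $B$ into $B_1,B_2$ according to the operands. Let $\partial_{AB}(g\otimes h)=\partial_{A_1B_1}g\otimes\partial_{A_2B_2}h$. The second claim is clear. By (L) and then (S),
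  \begin{equation*}
    (\partial_{A_1B_1}g\otimes\partial_{A_2B_2}h)(\st_{B_1}\otimes\st_{B_2})\le\st_{A_1}g\otimes\st_{A_2}h=(\st_{A_1}\otimes\st_{A_2})(g\otimes h),
  \end{equation*}
  which is the first claim. \qed
\end{proof}

\begin{lemma}
  \label{le:shrink}
  Given a system for $g$, there is a system for $g$ that accepts every schedule lying inside a schedule accepted by the given one.
\end{lemma}

\begin{proof}
  If $\theta$ lies inside $\theta'$, then the starts of $\theta$ and the terminations of $\theta'$ form a schedule between the two. By opposition, it therefore suffices to treat schedules that agree on terminations.

  Let $(F,I,O)$ be given. Take a state $(q,A)$ of type $U-A$ for each state $q$ of type $U$ and each $A\subseteq[U]$. Define
  \begin{equation*}
    D_{(p,A),(q,B)}=\partial_{AB}F_{pq},\qquad X_{(q,A),q}=\st_A,
  \end{equation*}
  and let the other entries of $X$ be zero. Then $DX\le XF$ by Lemma~\ref{le:delete}, so $D^*X\le XF$ by \eqref{eq:sim}. In particular, $D^*_{(p,\emptyset),(q,\emptyset)}\le F_{pq}$. Hence $(D^*,I\times\{\emptyset\},O\times\{\emptyset\})$ is a system for $g$.

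  Suppose that $F$ accepts $\theta'$ along $q_0,\dotsc,q_n$, and that $\theta$ lies inside $\theta'$ and agrees with it on terminations. Let $B_i$ be the set of positions, in the $i$th boundary of $\theta'$, of the events with $\theta(x^+)>i$. Removing these events leaves the $i$th boundary of $\theta$, which inherits a numbering. Then $B_0=B_n=\emptyset$ and $R^\theta_i=(R^{\theta'}_i)_{B_{i-1}B_i}$. By Lemma~\ref{le:delete}, the new system accepts $\theta$ along the states $(q_i,B_i)$. \qed
\end{proof}

\begin{proposition}
  \label{pr:gluing}
  Every term $g$ has a system that accepts all sequences $P_1,\dotsc,P_n$ with $n\ge1$ and $P_1\glue\dotsm\glue P_n\in\sem g$.
\end{proposition}

\begin{proof}
  It suffices to find a system that accepts all schedules of all members of $L(g)$. Indeed, we can then pass to states $(q,\sigma)$, with $\sigma$ a symmetry out of the type of $q$, to entries $\sigma^{-1}F_{pq}\tau$, and to $I\times\{\id\}$ and $O\times\{\id\}$. The resulting system accepts the slices for every numbering, and Lemma~\ref{le:slices}(a) applies. We assume that all constants are basic and proceed by induction on $g$.

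  \emph{Zero and sums.} Take the empty system and disjoint unions.

  \emph{Constants.} A \emph{cut} of a constant $R$ is a set of endpoints of the form $\theta^{-1}([i])$ for some schedule $\theta$, together with a numbering of the boundary it determines. The states are the cuts. Every chain of cuts comes from a single schedule. For $D\subseteq D'$ let $F_{DD'}$ be the slice between $D$ and $D'$, and let the other entries be zero. Let $I$ contain the empty cut and $O$ the full one, numbered as in $R$. The entry between them is $R$, and $F_{DD}=1$. Moreover $FF\le F$ by Lemma~\ref{le:slices}(b) and (C). Here (C) applies also to singletons and symmetries, because for them all gluings in question are discrete. All schedules of $R$ are accepted by construction.

  \emph{Parallel compositions.} Given systems $(F,I,O)$ and $(F',I',O')$ for the operands, take pairs of states, entries $F_{pq}\otimes F'_{p'q'}$, and the sets $I\times I'$ and $O\times O'$. This is a system by (L). A schedule of $R\otimes R'$ restricts to schedules of $R$ and $R'$, and its slices are the parallel compositions of theirs. So it is accepted.

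  \emph{Products and stars.} For $g=hh'$, let $(F,I,O)$ and $(F',I',O')$ be systems for $h$ and $h'$. Let $M$ be the disjoint union of $F$ and $F'$, with entries $1$ from $O$ to $I'$. Define a column vector $v$ on the two parts by
  \begin{equation*}
    v_p=\sum_{o\in O}F_{po}h'\qquad\text{and}\qquad v_p=\sum_{o\in O'}F'_{po}.
  \end{equation*}
  Then $Mv\le v$, so $M^*v\le v$. For $p\in I$ and $o\in O'$ we obtain $M^*_{po}\le M^*_{po}v_o\le v_p\le g$. Thus $(M^*,I,O')$ is a system for $g$.

  For $g=h^*$, obtain $M$ from $F$ by adding a state $r$, with entries $1$ from $r$ to $I$ and from $O$ to $r$. Put $v_r=h^*$ and $v_p=\sum_{o\in O}F_{po}h^*$ for $p\ne r$. Again $Mv\le v$, so $(M^*,\{r\},\{r\})$ is a system for $g$.

  In both cases, let $\theta$ be a schedule of $R=R_1\glue\dotsm\glue R_m\in L(g)$, where the $R_j$ come from the operands. If $m=0$, all slices can be taken to be identities, and $\theta$ is accepted at $r$. Otherwise take $\theta'$ and the $X_{ij}$ from Lemma~\ref{le:staircase}. For each $j$, the system of the appropriate operand accepts the $X_{ij}$, for some numbering. Concatenate these paths through the entries $1$, and group consecutive steps with equal $i$. By Lemma~\ref{le:staircase}(b), this shows that $M^*$ accepts $\theta'$. Applying Lemma~\ref{le:shrink} to $M^*$ yields the required system. \qed
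\end{proof}

\section{Parallel Decompositions}
\label{se:parallel}

We now prove a similar result for parallel composition. A \emph{splitting} of $R$ is a partition of its events into two possibly empty parts $P$ and $Q$ with no precedence between them. In the ordered case we also require that $x\evord y$ for all $x\in P$ and $y\in Q$. Once their sources and targets are numbered, the parts are ipomsets, and
\begin{equation*}
  R=\sigma\glue(P\otimes Q)\glue\tau
\end{equation*}
for the symmetries $\sigma$ and $\tau$ that compare the numberings.

\begin{definition}
  A set $\mc R$ of splittings is \emph{tame} for $g$ if there is a finite set $\mc H$ of terms with the following property. For each splitting $(P,Q)$ in $\mc R$ and each numbering, there are $h,k\in\mc H$ such that
  \begin{equation*}
    P\in\sem h,\qquad Q\in\sem k,\qquad\vdash\sigma(h\otimes k)\tau\le g.
  \end{equation*}
\end{definition}

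It suffices to check one numbering for each splitting. Indeed, we may close $\mc H$ under multiplication by symmetries, and (S) moves these across $\otimes$.

We may also assume that $h=P$ whenever $P$ is a starter or a terminator, and likewise for $k$ and $Q$. This follows from Lemma~\ref{le:const}, as there are only finitely many starters and terminators of each type. We make this assumption throughout.

Finally, a finite union of tame sets is tame, and a set that is tame for $g$ is tame for every $g'\ge g$. We write $\mc R_1\mc R_2$ for the set of splittings of gluings $R_1\glue R_2$ whose restriction to each $R_i$ is in $\mc R_i$.

\begin{lemma}
  \label{le:tameprod}
  If $\mc R_i$ is tame for $g_i$, for $i=1,2$, then $\mc R_1\mc R_2$ is tame for $g_1g_2$.
\end{lemma}

\begin{proof}
  Let $(P,Q)$ restrict to $(P_i,Q_i)$ on $R_i$. Number the common interfaces consistently, so that $P=P_1\glue P_2$ and $Q=Q_1\glue Q_2$. Tameness gives terms $h_i$ and $k_i$ with
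  \begin{equation*}
    \sigma(h_1\otimes k_1)\rho\le g_1,\qquad\rho^{-1}(h_2\otimes k_2)\tau\le g_2.
  \end{equation*}
  Every event terminated by $R_1$ precedes every event started by $R_2$, but there is no precedence between $P$ and $Q$. Hence $P_1$ is a starter or $Q_2$ a terminator, and $Q_1$ is a starter or $P_2$ a terminator. By (S),
  \begin{equation*}
    \sigma(h_1h_2\otimes k_1k_2)\tau=\sigma(h_1\otimes k_1)(h_2\otimes k_2)\tau\le g_1g_2.
  \end{equation*}
  The terms $h_1h_2$ and $k_1k_2$ range over a finite set. \qed
\end{proof}

\begin{proposition}
  \label{pr:parallel}
  For every term $g$, the set of all splittings of members of $L(g)$ is tame for $g$.
\end{proposition}

\begin{proof}
  We proceed by induction on $g$. A constant has finitely many splittings, to which (C) applies. Zero and sums are trivial, and Lemma~\ref{le:tameprod} covers products.

  \emph{Parallel compositions.} Let $g=g_1\otimes g_2$. A splitting $(P,Q)$ of $R_1\otimes R_2$ restricts to splittings $(P_i,Q_i)$ of the $R_i$. We number them so that $P=P_1\otimes P_2$ and $Q=Q_1\otimes Q_2$. The inductive hypothesis and (S) give
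  \begin{equation*}
    (\sigma_1\otimes\sigma_2)(h_1\otimes k_1\otimes h_2\otimes k_2)(\tau_1\otimes\tau_2)\le g.
  \end{equation*}
  It remains to exchange $k_1$ and $h_2$. In the ordered case $Q_1$ or $P_2$ is empty, since otherwise the event order would relate their events in both directions. So $k_1$ or $h_2$ is $1_\varepsilon$. In the plain case we apply (X), move the new symmetries outwards by (S) and multiply them with the old ones by (C). Either way, $h=h_1\otimes h_2$ and $k=k_1\otimes k_2$ are as required.

  \emph{Stars.} Let $g=f^*$ with $f:U\to U$. Let $\mc R$ be the set of splittings of members of $L(f)$, and let $\mc H$ witness its tameness. A splitting $(P,Q)$ of $R_1\glue\dotsm\glue R_m$, where $m\ge0$ and $R_j\in L(f)$, restricts to splittings $(P_j,Q_j)$. Let $\mc M$ consist of the splittings for which all $Q_j$, or all $P_j$, are symmetries. We first show that $\mc M$ is tame for $f^*$.

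  Suppose that all $Q_j$ are symmetries; the other case is analogous. They all have the same events, so we can number them such that $Q_j=Q=\id_W$. There are finitely many possibilities for $W$. Fix one, and take the symmetries $\rho:U'W\to U$ as states, with $\rho$ of type $U'$. Define
  \begin{equation*}
    H_{\rho\rho'}=\sum\{h\in\mc H\mid\ \vdash(h\otimes1_W)\rho'\le\rho f\}.
  \end{equation*}
  The column vector $r$ with $r_\rho=\rho$ satisfies $(H\otimes1_W)r\le rf$. By \eqref{eq:sim} and \eqref{eq:whisker}, $(H^*\otimes1_W)r\le rf^*$. In other words,
  \begin{equation*}
    \rho^{-1}(H^*_{\rho\rho'}\otimes1_W)\rho'\le f^*.
  \end{equation*}
  Our numberings give states $\rho_j$ with $R_j=\rho_{j-1}^{-1}\glue(P_j\otimes\id_W)\glue\rho_j$. By the choice of $\mc H$, we have $P_j\in\sem{H_{\rho_{j-1}\rho_j}}$. So $h=H^*_{\rho_0\rho_m}$ and $k=1_W$ are as required.

  By Lemma~\ref{le:tameprod}, the set $\mc M\cup\mc{MRM}\cup\mc{MRMRM}$ is now tame for $f^*$. We claim that it contains every splitting of $R_1\glue\dotsm\glue R_m$. This is clear if at most one $R_j$ is not a symmetry. Otherwise let $a<b$ be the first and the last index of such a factor. Each $R_j:U\to U$ starts as many events as it terminates. Hence $R_a$ terminates some $x$ and $R_b$ starts some $y$. As $x<y$, they are in the same part, say $P$. For $a<j<b$, every event started by $R_j$ follows $x$, and every event terminated by $R_j$ precedes $y$. All these events are in $P$, so $Q_j$ is a symmetry. The splitting is therefore in $\mc{MRMRM}$. \qed
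\end{proof}

\section{Completeness}
\label{se:complete}

Propositions~\ref{pr:gluing} and~\ref{pr:parallel} decompose the right-hand side of an inequality. We now cover its left-hand side by finitely many terms, each of which behaves like a single ipomset.

\begin{definition}
  Let $\mc G$ be a finite set of terms. A \emph{$\mc G$-cover} of a term $e$ is a finite family of pairs $(e_i,P_i)$, with $e_i$ a term and $P_i\in L(e)$, such that $\vdash e\le\sum_ie_i$ and
  \begin{equation*}
    P_i\in\sem g\quad\text{implies}\quad\vdash e_i\le g\qquad\text{for all }g\in\mc G.
  \end{equation*}
\end{definition}

\begin{lemma}
  \label{le:cover}
  Every term has a $\mc G$-cover for every finite $\mc G$.
\end{lemma}

\begin{proof}
  We use induction on the term, for all $\mc G$ at once. Zero has the empty cover. A constant $P$ is covered by $(P,P)$, by Lemma~\ref{le:const}. For a sum we take the union of two covers.

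  \emph{Parallel compositions.} Let $\mc H$ be the union of the finite sets that Proposition~\ref{pr:parallel} provides for the $g\in\mc G$. Take $\mc H$-covers $(e_i,P_i)$ of $e$ and $(e'_j,P'_j)$ of $e'$. We claim that the pairs $(e_i\otimes e'_j,P_i\otimes P'_j)$ cover $e\otimes e'$. Suppose that $P_i\otimes P'_j\preceq R\in L(g)$. Then $R=P\otimes Q$ with $P_i\preceq P$ and $P'_j\preceq Q$. Hence there are $h,k\in\mc H$ with $P_i\in\sem h$, $P'_j\in\sem k$ and $h\otimes k\le g$. It follows that $e_i\otimes e'_j\le h\otimes k\le g$.

  \emph{Products.} Let $F$ be the disjoint union of the systems that Proposition~\ref{pr:gluing} provides for the $g\in\mc G$, with distinguished sets $I_g$ and $O_g$. Let $\mc H$ be the set of its entries, and take $\mc H$-covers of $e$ and $e'$ as above. If $P_i\glue P'_j\in\sem g$, then $P_i\in\sem{F_{pq}}$ and $P'_j\in\sem{F_{qr}}$ for some states $p\in I_g$, $q$ and $r\in O_g$. Thus $e_ie'_j\le F_{pq}F_{qr}\le g$, and the pairs $(e_ie'_j,P_i\glue P'_j)$ cover $ee'$.

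  \emph{Stars.} Let $e:U\to U$. Take $F$, $\mc H$ and $(e_i,P_i)$ as for products, and restrict $F$ to the states of type $U$. Then still $F^*=F$. Define relations on these states by
  \begin{equation*}
    \rho_i=\{(p,q)\mid P_i\in\sem{F_{pq}}\},
  \end{equation*}
  so that $e_i\le F_{pq}$ for $(p,q)\in\rho_i$. Let $M$ be the finite semigroup they generate, with a new unit $\iota$ adjoined. As a relation, $\iota$ is read as the diagonal. For $\mu,\nu\in M$ put
  \begin{equation*}
    E_{\mu\nu}=\sum\{e_i\mid\mu\rho_i=\nu\},\qquad e_\mu=E^*_{\iota\mu}.
  \end{equation*}
  For $\mu\ne\iota$, choose a factorisation $\mu=\rho_{i_1}\dotsm\rho_{i_n}$ and let $P_\mu=P_{i_1}\glue\dotsm\glue P_{i_n}$. Let $P_\iota=\id_U$. We claim that the pairs $(e_\mu,P_\mu)$ cover $e^*$.

  Each row of $E$ sums to $\sum_ie_i$. So the column vector $u$ of ones satisfies $ue\le Eu$. By \eqref{eq:sim}, $ue^*\le E^*u$, and row $\iota$ of this reads $e^*\le\sum_\mu e_\mu$.

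  Next fix a state $p$. Let $X_{\mu q}$ be $1$ if $(p,q)\in\mu$ and $0$ otherwise. Then $(EX)_{\mu r}$ is the sum of the $e_i$ with $(p,r)\in\mu\rho_i$. For each of them there is a state $q$ with $(p,q)\in\mu$ and $e_i\le F_{qr}$. Hence $EX\le XF$, and $E^*X\le XF$ by \eqref{eq:sim}. Row $\iota$ shows that
  \begin{equation}
    \label{eq:relation}
    e_\mu\le F_{pq}\qquad\text{whenever }(p,q)\in\mu.
  \end{equation}

  Now let $P_\mu\in\sem g$ with $\mu\ne\iota$. The system for $g$ accepts $P_{i_1},\dotsc,P_{i_n}$, so $\mu$ contains a pair from $I_g\times O_g$. By \eqref{eq:relation}, $e_\mu\le g$. Finally, column $\iota$ of $E$ is zero, so $e_\iota=1_U$, and Lemma~\ref{le:const} applies to this pair. \qed
\end{proof}

\begin{theorem}
  \label{th:complete}
  In the plain and in the ordered case, and for both choices of $\mc C$, any terms $e,f:U\to V$ satisfy
  \begin{equation*}
    \sem e\subseteq\sem f\quad\Leftrightarrow\quad\vdash e\le f.
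  \end{equation*}
\end{theorem}

\begin{proof}
  One direction is soundness. For the other, take an $\{f\}$-cover $(e_i,P_i)$ of $e$. Each $P_i$ is in $L(e)\subseteq\sem f$. Hence $e\le\sum_ie_i\le f$. \qed
\end{proof}

\begin{corollary}
  The rational languages form the free higher-dimensional Kleene algebra over $\mc C$: they admit a unique homomorphism into any such algebra. \qed
\end{corollary}

When $\mc C$ is the class of all ipomsets, this characterises the rational part of the powerset lifting of the $2$-category in \cite{FJSZ22}. When it is the class of discrete ones, it characterises the languages generated by singletons and symmetries.

\begin{remark}
  In the plain case with $\Gamma=\emptyset$ and discrete constants, (S) and (W) are trivial, (X) is commutativity, and (C) only introduces abbreviations. What remains is concurrent Kleene algebra without parallel iteration. So Theorem~\ref{th:complete} contains the completeness theorem of \cite{KBSZ18,LS17}.
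\end{remark}

\section{Languages of Higher-Dimensional Automata}
\label{se:hda}

In this section ipomsets are ordered, $\Gamma=\Sigma$, and the constants are discrete. An ipomset is \emph{interval} if $w<y$ and $x<z$ imply $w<z$ or $x<y$. An \emph{interval language} is a set of interval ipomsets that is down-closed among these. Operations on interval languages are followed by this down-closure. We write $\isem e$ for the set of interval ipomsets in $\sem e$.

\begin{lemma}
  \label{le:interval}
  If $J$ is interval and $J\preceq P\glue Q$, then $J\preceq P'\glue Q'$ for some interval $P'\preceq P$ and $Q'\preceq Q$. The same holds for $\otimes$.
\end{lemma}

\begin{proof}
  On the events of $P$, put $x<y$ if this holds in $J$ and $x\notin T_P$. On those of $Q$, put $x<y$ if this holds in $J$ and $y\notin S_Q$. These are interval orders, and they extend the orders of $P$ and $Q$. Keep the interfaces, and keep the event orders on incomparable pairs. All precedences of the resulting $P'\glue Q'$ hold in $J$. For $\otimes$, take the substructures of $J$ induced on the events of $P$ and of $Q$. \qed
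\end{proof}

Restriction to interval ipomsets is therefore a surjective homomorphism that preserves all unions. So the typed interval languages form a higher-dimensional Kleene algebra, in which $e$ evaluates to $\isem e$.

The Kleene theorem of \cite{FJSZ24} states that the languages of finite higher-dimensional automata are precisely the interval languages generated from $\emptyset$, $\{\id_\varepsilon\}$ and the singletons by union, gluing, parallel composition and Kleene plus. Those expressions are untyped. But each of them involves only finitely many types, so it can be read as a matrix of our terms, with $M^+=MM^*$. Hence these languages are the finite unions of sets $\isem e$, and they can be compared type by type.

We add two axioms and write $\vdash_{\mathrm{int}}$ for derivability in the extended system.
\begin{description}
\item[(I)] For terminators $\alpha$ and $\beta$,
  \begin{equation*}
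    \alpha x\otimes\beta y=(\alpha\otimes1)(x\otimes\beta y)+(1\otimes\beta)(\alpha x\otimes y).
  \end{equation*}
\item[(U)] For a term $g:U\to U$ with $\id_U\notin L(g)$, if $x=gx+y$, then $x=g^*y$.
\end{description}
The first says that one of two parallel terminations happens first. The second is Salomaa's rule \cite{Salomaa66}.

A term is \emph{sequential} if it does not contain $\otimes$. Gluings of interval orders are interval orders \cite[Sect.~9]{FJSZ22}. So $L(e)$ consists of interval ipomsets if $e$ is sequential.

\begin{lemma}
  \label{le:sequential}
  For every term $e$ there is a sequential term $e'$ with $\vdash_{\mathrm{int}}e=e'$.
\end{lemma}

\begin{proof}
  It suffices to treat a parallel composition of two sequential terms. Call a starter or terminator a \emph{step} if it is not an identity. Every discrete ipomset is the gluing of a starter with a terminator. So, by (C), a sequential term is a regular expression over steps.

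  The usual translation into automata without silent transitions is derivable from (K) \cite{Kozen94} and respects types. Hence our two terms are sums of entries of vectors $X=A^*o$ and $Y=B^*o'$. Here the entries of $A$ and $B$ are sums of steps, and those of $o$ and $o'$ are $0$ or $1$.

  The equation in (I) holds for all steps $\alpha$ and $\beta$. Indeed, both summands are below the left side by (L), and if $\alpha$ or $\beta$ is a starter, then one of them equals it by (S). Writing $\otimes$ also for Kronecker products, we obtain
  \begin{equation*}
    AX\otimes BY=(A\otimes1)(X\otimes BY)+(1\otimes B)(AX\otimes Y).
  \end{equation*}
  By (S), also $AX\otimes o'=(A\otimes1)(X\otimes o')$ and $o\otimes BY=(1\otimes B)(o\otimes Y)$. Since $X=AX+o$ and $Y=BY+o'$, the vector $Z=X\otimes Y$ satisfies
  \begin{equation*}
    Z=(A\otimes1+1\otimes B)Z+o\otimes o'.
  \end{equation*}
  By (C), the coefficients of this system are sums of steps, and its constant terms are $0$ or $1$. We eliminate the unknowns one at a time by (U). Each new coefficient has the form $c+c'd^*c''$ for old coefficients $c,c',c'',d$, so its language again contains no identity. This expresses every entry of $Z$ as a sequential term. \qed
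\end{proof}

\begin{theorem}
  \label{th:hda}
  Any terms $e,f:U\to V$ satisfy
  \begin{equation*}
    \isem e\subseteq\isem f\quad\Leftrightarrow\quad\vdash_{\mathrm{int}}e\le f.
  \end{equation*}
  If $e$ is sequential, then \textup{(I)} and \textup{(U)} are not needed.
\end{theorem}

\begin{proof}
  We first check that the new axioms hold for interval languages. For (I), one inclusion follows from (L). For the other, let $J\preceq(\alpha\glue P)\otimes(\beta\glue Q)$ be interval. If $J$ is not in the first summand, then $w\not<z$ for some $w$ terminated by $\alpha$ and some $z$ started by $Q$. If it is not in the second, then $x\not<y$ for some $x$ terminated by $\beta$ and some $y$ started by $P$. As $w<y$ and $x<z$, both together would contradict the interval property.

  For (U), let $X=\isem gX+Y$. Then $\isem{g^*}Y\subseteq X$ by (K). Every member of $\isem g$ terminates an event, since the only starter $U\to U$ is the identity. So each $P\in X\setminus Y$ satisfies $P\preceq G\glue P'$ for some $G\in\isem g$ and some $P'\in X$ with fewer events. The converse inclusion follows by induction.

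  Now let $\isem e\subseteq\isem f$. By Lemma~\ref{le:sequential} and soundness, we may assume that $e$ is sequential. Then $L(e)\subseteq\isem e\subseteq\sem f$, and Theorem~\ref{th:complete} gives $\vdash e\le f$. \qed
\end{proof}

\begin{proposition}
  Theorem~\ref{th:hda} fails if \textup{(U)} is omitted.
\end{proposition}

\begin{proof}
  Extend the algebra of interval languages by a \emph{marked} copy of each infinite language. The operations act as before on the underlying languages. Constants are unmarked. A sum or a star is marked if one of its arguments is. A product is marked if both arguments are non-empty and one is marked. A parallel composition is marked under the same condition, and also if both arguments are infinite.

  An expression built from products and parallel compositions is then marked precisely if all its arguments are non-empty, and either one of them is marked or two infinite ones lie on different sides of some $\otimes$. Starters and terminators denote finite unmarked languages. This yields the associativity and unit laws as well as (L), (S) and (I). Distributivity holds because a sum is infinite precisely if a summand is. The induction rules hold because $x^*y$ is marked only if $y$ or $xy$ is, and dually. The unfolding laws, (W) and (C) are immediate.

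  In this model all sequential terms are unmarked, whereas $a^*\otimes a^*$ is marked. So the valid equation that Lemma~\ref{le:sequential} provides for this term is not derivable without (U). \qed
\end{proof}

\section{Complexity}
\label{se:complexity}

Finally we determine the complexity of inclusion. We return to the general setting of Section~\ref{se:algebra}, and the alphabet is part of the input. Given $e$ and $f$, let $N$ be their total size, counting the events of all constants and the lengths of the types of all subterms. An antichain in a gluing lies in one factor. So antichains in members of $L(f)$ have at most $N$ events.

We encode members of $L(e)$ as words. An \emph{unfolding} of $e$ is a finite ordered tree whose nodes are instances of subterm occurrences, with an instance of $e$ at the root. A product or parallel composition has one child for each operand, and a sum has a child for one of its operands. A star has any number of instances of its operand as children. Constants are leaves, and $0$ has no instances. Each node $u$ evaluates to an ipomset $P_u$, which is an induced substructure of the \emph{value} $P$ of the root. The values of unfoldings are precisely the members of $L(e)$.

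The \emph{actions} of an unfolding are $\opn(u)$ and $\cls(u)$ for each node $u$, and $x^+$ and $x^-$ for each event $x$ of $P$, including those in interfaces. They are ordered by the least partial order $\prec$ with the following properties.
\begin{enumerate}
\item $\opn(u)\prec\cls(u)$, and the actions of the children of $u$ lie between these two. Consecutive children $v,v'$ of a product or star satisfy $\cls(v)\prec\opn(v')$.
\item If $u$ is a constant, the endpoints of $P_u$ lie between $\opn(u)$ and $\cls(u)$. Among them, $x^+\prec x^-$, and $x^-\prec y^+$ if $x<y$.
\item Starts of sources precede the opening of the root, and terminations of targets follow its closing.
\end{enumerate}
By induction on the tree, $x^+\prec x^-$ for all $x$, and $x^-\prec y^+$ if and only if $x<y$ in $P$.

An \emph{execution} $w$ is a linear extension of $\prec$. It determines an interval ipomset $J(w)\preceq P$, in which $x<y$ if $x^-$ occurs before $y^+$. We write $w$ as a word by replacing nodes with their subterm occurrences, and events with their positions in a constant or in an interface of the root. At most one instance of each subterm occurrence is open at any time, so this word determines the unfolding.

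\begin{lemma}
  \label{le:enclose}
  Let $R$ be the value of an unfolding. Let $v$ be a sequence that contains $x^+$ before $x^-$ for each event $x$ of $R$, and $x^-$ before $y^+$ whenever $x<y$. Then $v$ can be interleaved with an execution $w$ of the unfolding so that each event starts first in $w$ and terminates first in $v$.
\end{lemma}

\begin{proof}
  Consider the union of the order of $v$, the order $\prec$ and the required constraints. A path that leaves $v$ and returns to it leaves at some $x^-$ and returns at some $y^+$ with $x^-\prec y^+$. Then $x<y$, so the path returns at a later position of $v$. The union is therefore acyclic, and any linear extension will do. \qed
\end{proof}

\begin{theorem}
  \label{th:expspace}
  Deciding $\sem e\subseteq\sem f$ is \textsc{ExpSpace}-complete, in the plain and in the ordered case and for both choices of $\mc C$. So is deciding $\isem e\subseteq\isem f$.
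\end{theorem}

\begin{proof}
  Every interval ipomset $J$ has a sequence of starts and terminations in which $x^-$ precedes $y^+$ precisely if $x<y$ \cite{Fishburn85}. If $J$ is subsumed by the value of an unfolding, then Lemma~\ref{le:enclose}, applied to this sequence, yields an execution $w$ with $J\preceq J(w)$. Both problems therefore ask whether $P(w)\in\sem f$ for all executions $w$ of $e$. In the first, $P(w)$ is the value of the unfolding, and in the second it is $J(w)$.

  A \emph{certificate} for $w$ is an interleaving of $w$ with an execution of $f$, with value $R$ say, that is annotated as follows. Each event of either execution has a name in $[N]$, which is written on its start and its termination. Each opening or closing letter lists the names of the sources or targets of its node. The starts and terminations carrying any one name must form a sequence of blocks
  \begin{equation*}
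    \text{start in $f$,}\quad\text{start in $e$,}\quad\text{termination in $e$,}\quad\text{termination in $f$}.
  \end{equation*}
  The blocks define a bijection $P(w)\to R$, which must be a subsumption.

  If $w$ has a certificate, then $P(w)\in\sem f$. Conversely, if $P(w)\preceq R\in L(f)$, then Lemma~\ref{le:enclose} provides a suitable interleaving. Events of $R$ that run simultaneously form an antichain, so $N$ names suffice.

  All requirements on certificates except those concerning $<$ and $\evord$ can be checked by a finite automaton whose states have polynomially many bits. For each open subterm occurrence it stores the progress made and the current names. For each name it stores the position in the block and the label and interface positions of the event.

  The remaining requirements fail precisely if there are events $x$ and $y$ such that
  \begin{itemize}
  \item $x<y$ in $R$, while in $P(w)$ either $y<x$ or the two are incomparable; or
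  \item $x\evord y$ in $P(w)$ and $y\evord x$ in $R$.
  \end{itemize}
  In the value of an unfolding, each of these relations is witnessed by a single node. We have $x<y$ precisely if this holds in a constant, or some product or star terminates $x$ in an earlier child than it starts $y$. The two are incomparable precisely if this holds in a constant, or they lie in different children of a parallel composition, and that node also determines their event order. An event lies in a node precisely if it is listed when the node opens or is started below it. In $J(w)$, precedence is read off the order of the letters, and the event order is inherited from the value.

  A nondeterministic automaton can therefore detect a failure by guessing $x$, $y$ and the witnessing nodes. It stores a constant number of names, subterm occurrences, positions in constants and flags. So it has polynomially many states, and the states of its subset automaton have polynomially many bits.

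  It follows that certificates are recognised by an automaton of size $2^{N^{O(1)}}$. Erasing the names and the letters of $f$ yields a nondeterministic automaton of this size for the executions $w$ with $P(w)\in\sem f$. The set of all executions of $e$ has such an automaton as well. Both can be constructed in exponential time, and inclusion of nondeterministic automata is decidable in polynomial space. This proves the upper bound.

  For the lower bound we follow \cite{BPS17}. Universality of regular expressions with interleaving is \textsc{ExpSpace}-hard \cite{MS94}. Read such an expression $f$ as a term, with $\otimes$ for interleaving. Its words are then the chains in $\sem f$, and also those in $\isem f$. For $e=(\sum_{a\in\Sigma}a)^*$, both $\sem e$ and $\isem e$ consist of all chains with empty interfaces. So either inclusion holds precisely if $f$ is universal. \qed
\end{proof}

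\section{Conclusion}

We have given complete axiomatisations for the rational languages of ipomsets and for the languages of higher-dimensional automata, as proposed in \cite{FJSZ22}, and determined their complexity. Like concurrent Kleene algebra, its extension by interfaces has a free model of rational languages and an \textsc{ExpSpace}-complete theory.

Several of our tools have precedents. Finite sets of serial and parallel splittings of a term appear in \cite{KBSZ18}. The monoid of relations in Lemma~\ref{le:cover} is close to the transformation automata that Kapp\'e \cite{Kappe22}, building on Palka \cite{Palka05}, uses for ordinary Kleene algebra. The cuts in Proposition~\ref{pr:gluing} correspond to cells of the track objects of \cite{FJSZ21}. Automata over starters and terminators, and a presentation of individual interval ipomsets by them, can be found in \cite{ABCFZ24}. Comparing pomset languages through word automata that track causal information goes back to Jategaonkar and Meyer \cite{JM96}.

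The higher globular Kleene algebras of Calk, Goubault, Malbos and Struth \cite{CGMS22} also have lax interchange laws, but they are designed for rewriting and have a different signature. Mulder, Pous and Wagemaker \cite{MPW26} give a general account of closed languages as canonical models for continuous algebras, in which finitary completeness has to be established case by case.

Our results concern terms without variables and without parallel iteration, and in the plain case derivations may use symmetries. We have not studied the laws that hold when variables range over arbitrary languages with non-empty interfaces. We also leave open whether the rule (U) can be replaced by finitely many equational schemes.

\end{document}
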